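\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{An Optimal Multivariable Newton-Puiseux Theorem\\ for Generalised Quasianalytic Classes}
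\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(x_1,\ldots,x_m,y)$ belong to a generalised quasianalytic class. Servi proved that, near the origin, the solutions $y=\varphi(x)$ of $f=0$ are piecewise compositions of functions of the class, roots and quotients. We give a normal form for these compositions. Piecewise, a solution is a monomial times one unit of the class, evaluated at no more than $m$ monomials in triangular coordinates $|x_i-\theta_i(x_1,\ldots,x_{i-1})|$, and the centres $\theta_i$ have the same form. Hence $m$ nested applications of functions of the class always suffice. The number $m$ is optimal for every $m$, in every non-analytic quasianalytic Denjoy-Carleman class, even if all semialgebraic operations are allowed for free. We also obtain the Lion-Rolin preparation theorem, with units in the class, for the o-minimal structures of Rolin and Servi.
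\end{abstract}

\emph{2020 Mathematics Subject Classification} 30D60, 32B20, 26E10 (primary), 03C64 (secondary).

\section{Introduction}

By the Newton-Puiseux Theorem, a non-vertical half-branch at the origin of a real analytic curve $f(x,y)=0$ is the graph of a function $g(|x|^{1/p})$, with $g$ analytic. A solution is thus a single analytic function evaluated at a monomial. The preparation theorem of Parusi\'nski and of Lion and Rolin \cite{Par,LR}, applied to one variable after another, gives the same description in several variables, provided that one works piecewise and takes the monomials in coordinates of the form $|x_i-\theta_i(x_1,\ldots,x_{i-1})|$.

\medskip

Servi \cite{Ser} solved the equation $f(x_1,\ldots,x_m,y)=0$ when $f$ lies in a \emph{generalised quasianalytic class}, that is, a class whose germs at the origin are determined by formal expansions with real exponents. Her theorem provides a cell decomposition of a neighbourhood of the origin, compatible with the zero set of $f$, and described by finite compositions of functions of the class, roots and quotients. Rolin and Servi \cite{RS} proved a quantifier elimination theorem in the same language. These results do not specify the shape of the compositions, and they give no bound for their nesting. Here we show that the compositions can be taken in the same form as in the analytic case, and we find the best possible bound for the nesting.

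We treat the classes of both papers. Those of \cite{Ser} satisfy a truncation condition (T), and those of \cite{RS} satisfy a condition (A) on the germs at points other than the origin; see Section \ref{sec:classes}. The examples, for which we refer to \cite{Ser,RS}, include the quasianalytic Denjoy-Carleman classes \cite{RSW}, the classes generated by certain solutions of singular differential equations \cite{RSS}, convergent generalised power series \cite{DS98}, multisummable series \cite{DS00}, and a class containing the transition maps at non-resonant hyperbolic singularities \cite{KRS}.

\medskip

The statement requires two definitions. Let $\cC$ be a generalised quasianalytic class and let $\F\subseteq\R$ be the field generated by the exponents occurring in its expansions. The functions of $\cC$ are defined on boxes containing the origin. When necessary, we extend them by zero.

\begin{defn}\label{def:normal}
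Let $C\subseteq\R^n$ and let $\xi=(\xi_1,\ldots,\xi_k)$ be functions on $C$, each of which is everywhere positive or identically zero. A \emph{monomial} $\xi^\alpha$ is a product of powers of the positive $\xi_i$, with exponents in $\F$. A function $g:C\to\R$ is \emph{normal in} $\xi$ if $g=0$ or
\[
g=\xi^{\alpha}\,U(\xi^{\beta_1},\ldots,\xi^{\beta_l}),
\]
where $\beta_1,\ldots,\beta_l$ are linearly independent (so $l\le k$), the function $U\in\cC$ satisfies $U(0)\neq0$ and $\frac12\le U/U(0)\le2$ on its domain, and $(\xi^{\beta_1},\ldots,\xi^{\beta_l})$ maps $C$ into this domain. For $k=0$ this means that $g$ is constant.

We call $(\xi_1,\ldots,\xi_n)$ \emph{Puiseux coordinates} on $C$ if $\xi_i=|x_i-\theta_i|$ for all $i$, where the \emph{centre} $\theta_i$ is normal in $(\xi_1,\ldots,\xi_{i-1})$ and $x_i-\theta_i$ has constant sign, possibly zero, on $C$. Functions on $C$ are \emph{simultaneously normal} if they are normal in the same Puiseux coordinates.

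\emph{Puiseux decompositions} are defined by induction on the dimension. That of $\R^0$ has one cell. To obtain one of $\R^{n+1}$, take one of $\R^n$ and, on each of its cells $B$, simultaneously normal functions $g_1<\ldots<g_p$ (with $p\ge0$), called \emph{walls}. The cells above $B$ are the graphs of the walls and the $p+1$ bands into which they cut $B\times\R$.
\end{defn}

Normal functions are continuous and have constant sign. In particular, every cell is homeomorphic to an open cube or a point.

\begin{defn}\label{def:height}
A map is \emph{elementary} if it is built by composition from semialgebraic maps and the functions $t\mapsto|t|^r$, $r\in\F^{>0}$. A map $T$ on $\R^m$ has \emph{height} $0$ if it is elementary. It has height $\le j+1$ if
\[
T=S\bigl(T',g_1(T'),\ldots,g_l(T')\bigr),
\]
where $S$ is elementary, $T'$ has height $\le j$, and each $g_i\in\cC$ is applied to some of the components of $T'$.
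\end{defn}

Thus the height counts only the nested applications of functions of $\cC$. By induction, the Puiseux coordinate $\xi_i$ is the restriction of a function of height $\le i-1$. A normal function of $m$ variables therefore has height $\le m$. In fact its formula involves at most $m$ nonconstant functions of $\cC$ in total: one for each of $\theta_2,\ldots,\theta_m$, and the final unit.

\begin{mainthm}
\leavevmode
\begin{enumerate}
\item Let $\cC$ be a generalised quasianalytic class satisfying {\rm(T)} or {\rm(A)}, and let $f_1,\ldots,f_p\in\cC$ be functions of $(x,y)=(x_1,\ldots,x_m,y)$. There are a Puiseux decomposition of $\R^{m+1}$ and a neighbourhood $W$ of the origin, which is a union of cells and may be taken arbitrarily small, such that $f_1,\ldots,f_p$ are simultaneously normal on every cell contained in $W$.

In particular, the solution set in $W$ of each equation $f_i=0$ is a finite union of graphs of normal functions of $x$ and of bands delimited by such graphs. These functions have height $\le m$.

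\item Let $\cC$ be a quasianalytic Denjoy-Carleman class which contains a non-analytic function, and let $m\ge1$. There is a function $h\in\cC$ of one variable such that, near the origin, the solution set of
\begin{equation}\label{eq:example}
h(y)+x_1y^{m-1}+x_2y^{m-2}+\ldots+x_m=0
\end{equation}
is covered by the graphs of finitely many functions of $x$ of height $\le m$, but in no neighbourhood of the origin is it covered by the graphs of finitely many functions of height $\le m-1$.
\end{enumerate}
\end{mainthm}

Normal functions are compositions of functions of $\cC$, roots and quotients, so part 1 refines the Main Theorem of \cite{Ser}, under the same hypotheses. Under condition (A) the result is global. Let $\R_\cC$ be the expansion of the real field by the functions of $\cC$ and the power functions with exponents in $\F$.

\begin{cor}\label{cor:global}
Suppose that $\cC$ satisfies {\rm(A)} and let $f_1,\ldots,f_p:\R^n\to\R$ be definable in $\R_\cC$. There is a Puiseux decomposition of $\R^n$ on each cell of which $f_1,\ldots,f_p$ are simultaneously normal.
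\end{cor}

If we single out the last variable $y$, then on each cell a definable function takes the form
\[
a(x)\,|y-\theta(x)|^{r}\,U\bigl(b_1(x)|y-\theta(x)|^{r_1},\ldots,b_l(x)|y-\theta(x)|^{r_l}\bigr),\qquad U\in\cC.
\]
This is the Lion-Rolin preparation theorem for $\R_\cC$. The preparation theorem of van den Dries and Speissegger \cite{DS02}, which holds in all polynomially bounded o-minimal structures, gives instead a unit which is only known to be definable and close to $1$.

\medskip

Let us outline the proof. We work in a nonstandard real line and adjoin the coordinates of a point one at a time to a field $K$ which is closed under the germs of $\cC$. If the new coordinate behaves like a point of a small disc, then Tschirnhausen translations suffice. The difficult case is that of an annulus, where one meets expressions such as $F(u,c/u)$. In the analytic case one splits these into a function of $u$ and a function of $c/u$, but our axioms provide no such splitting. We avoid it by changing the order of the extensions: we adjoin $u$ to the subfield generated by the monomials of $K$, and then recover $K$ by steps of the first kind. For part 2 we follow the strata along which \eqref{eq:example} has a root of given multiplicity. We show that, for generic $h$, one more level of nesting reaches only one more stratum.

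\medskip

The closest earlier work, besides \cite{Ser,RS}, is the following. Miller \cite{Mil} extended the Lion-Rolin theorem to Weierstrass systems, and on the way prepared the functions of a smooth quasianalytic system with respect to one variable. For smooth quasianalytic classes, Rambaud \cite{Ram} and Nowak \cite{Now09,Now14} proved quantifier elimination by nonstandard methods, and this line of work also gives preparation theorems. Belotto da Silva and Bierstone \cite{BB} monomialised morphisms in these classes. For real exponents, the one-variable case of Corollary \ref{cor:global} appears in \cite{DS98,KRS} for the classes studied there. To our knowledge, neither the normal form in several variables for generalised quasianalytic classes nor the lower bound was known.

We borrow several ideas. The division into two kinds of field extension is that of \cite{DMM}, and the use of nonstandard models in the quasianalytic setting follows Rambaud and Nowak. The monomial transformations come from \cite{DS98}, and the reduction of the order by a Tschirnhausen translation from \cite{BM,RSW}. Logarithmic derivations along the fibres are a main tool of \cite{BB}. The lower bound rests on the loss of Denjoy-Carleman regularity under ramification, studied in \cite{Now13,BBB}. It can be viewed as a quantitative form of the failure of Weierstrass preparation \cite{ABBNZ,PR}: for a nonzero analytic $h$, Weierstrass preparation shows that the solutions of \eqref{eq:example} have height $\le1$.

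\section{Generalised quasianalytic classes}\label{sec:classes}

Let $X=(X_1,\ldots,X_k)$ and $Y=(Y_1,\ldots,Y_l)$. We write $\R[[X^*,Y]]$ for the algebra of formal series $\sum c_{\alpha\nu}X^\alpha Y^\nu$ whose support lies in a set $S_1\times\ldots\times S_k\times\N^l$, with each $S_i\subseteq[0,\infty)$ well ordered. A subset of $S_1\times\ldots\times S_k$ has finitely many minimal elements for the componentwise order, and each of its elements lies above one of them \cite[Lemma 4.2]{DS98}.

For all $k,l\in\N$ and $r=(s,t)\in(0,\infty)^{k+l}$, suppose given an $\R$-algebra $\cC_{k,l,r}$ of functions which are continuous on $\prod_i[0,s_i)\times\prod_j(-t_j,t_j)$ and $C^1$ in the interior. The first $k$ variables $x$ are called \emph{generalised} and the last $l$ variables $y$ \emph{standard}. The algebras contain the coordinate functions. They are stable under decreasing $r$, adding dummy variables, and regarding the standard variables as generalised. Each of their functions extends to an element of $\cC_{k,l,r'}$ for some $r'>r$.

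Let $\cC_{k,l}$ be the corresponding algebra of germs at the origin. Suppose also given \emph{injective} $\R$-algebra morphisms $\cT:\cC_{k,l}\to\R[[X^*,Y]]$, compatible with adding variables, with $\cT x_i=X_i$ and $\cT y_j=Y_j$. Let $\F$ be the field generated by the exponents occurring in the series $\cT F$. Put $\KK=\N$ if all these exponents are integers, and $\KK=\F^{\ge0}$ otherwise.

\begin{defn}\label{def:class}
The union $\cC$ of the algebras $\cC_{k,l,r}$ is a \emph{generalised quasianalytic class} if its germs satisfy the following conditions.
\begin{enumerate}
\item For $\alpha\in\KK$, the germ $x_i^\alpha$ is in the class and has series $X_i^\alpha$. The class is stable under permuting variables of the same kind and under setting a variable equal to zero, and $\cT$ commutes with these operations.
\item If $\cT F$ is divisible by $X_i^\alpha$ (with $\alpha\in\KK$) or by $Y_j$, then $F$ is divisible in the class by $x_i^\alpha$ or by $y_j$, respectively.
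\item The class is stable under the following substitutions, and $\cT$ commutes with them:
\[
x_i\mapsto x_i^\gamma,\qquad x_i\mapsto x_ix_j,\qquad x_i\mapsto x_j(\lambda+y'),\qquad y_i\mapsto y_i+H.
\]
Here $\gamma\in\KK^{>0}$, $j\ne i$, $\lambda>0$, $y'$ is a new standard variable, and $H$ is a germ of the class which vanishes at $0$ and does not depend on $y_i$.
\item If $F\in\cC_{k,l}$, $F(0)=0$ and $\frac{\partial F}{\partial y_l}(0)\ne0$, then there is $H\in\cC_{k,l-1}$ with $H(0)=0$ and $F(x,y_1,\ldots,y_{l-1},H)=0$.
\end{enumerate}
We consider two further conditions.
\begin{itemize}
\item[(T)] \emph{Truncation.} For $F\in\cC_{k,l}$, $i\le k$ and $\alpha\ge0$, the sum of the terms of $\cT F$ in which $X_i$ has exponent $<\alpha$ belongs to $\cT(\cC_{k,l})$.
\item[(A)] \emph{$\cC$-analyticity.} If $f\in\cC$ and $p$ is a point of its domain, then the germ at $0$ of $f(p+\cdot)$ is in the class, the generalised variables being those $x_i$ for which $p_i=0$.
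\end{itemize}
\end{defn}

The classes of \cite{Ser} satisfy 1--4 and (T), and those of \cite{RS} satisfy 1--4 and (A). Throughout Sections \ref{sec:classes}--\ref{sec:onevar}, the word \emph{germ} means a germ at $0$ in the class. A \emph{unit} is a germ $U$ with $U(0)\ne0$. The next lemma collects standard facts (compare \cite{RS}), which we will often use without mention.

\begin{lem}\label{lem:calculus}
Let $F\in\cC_{k,l}$.
\begin{enumerate}
\item[a)] Let $G_1,\ldots,G_k,H_1,\ldots,H_l\in\cC_{k',l'}$ vanish at $0$. Suppose that each $G_i$ is zero or of the form $x^\alpha U$, with $\alpha\in\KK^{k'}$ and $U(0)>0$. Then $F(G,H)\in\cC_{k',l'}$, and $\cT$ commutes with this substitution.
\item[b)] The class is stable under $\partial/\partial y_j$ and $x_i\,\partial/\partial x_i$, and $\cT$ commutes with these operators. In particular $\cT F(0,Y)$ is the Taylor series of $F(0,y)$.
\item[c)] If $F(0)>0$ and $r\in\F$, then $F^r\in\cC_{k,l}$.
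\end{enumerate}
\end{lem}

\begin{proof}
a) Add the variables of $G$ and $H$ to $F$ as dummy variables. To substitute $H_j$ for a standard variable, translate that variable by $H_j$ and then set it equal to zero. To substitute $x^\alpha U$ for a generalised variable, first replace it by $s_1(U(0)+y')$, with $s_1$ a dummy variable, and substitute $U-U(0)$ for $y'$. Then replace $s_1$ by a product of dummy variables, one for each $\alpha_i\neq0$, and raise them to the powers $\alpha_i$. Finally identify each of them with the corresponding $x_i$, by the substitution $x_i(1+y')$ followed by $y'=0$.

b) Replace $y_j$ by $y_j+y'$, or $x_i$ by $x_i(1+y')$. Subtract $F$, divide by $y'$ and set $y'=0$.

c) Inverses and roots of units are implicit functions, so we may suppose $r\in\KK$. Dividing $(x(1+y))^r$ by $x^r$ shows that $(1+y)^r$ is in the class. Now use a).
\end{proof}

\section{Strategy of proof of the Main Theorem}\label{sec:strategy}

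In this section and the next, $\cC$ satisfies (T) or (A). We reduce part 1 of the Main Theorem to a statement about adjoining one element to a field.

\begin{notation}
Let $\cc=2^{\aleph_0}$, and let $R$ be a $\cc^+$-saturated elementary extension of $\R$ equipped with all its relations and functions. We use the same symbol for a real set or function and for its extension to $R$. Let $\mm$ be the set of infinitesimals of $R$. We write $a\preceq b$ if $|a|\le\lambda|b|$ for some $\lambda\in\R$, and $a\asymp b$ if $a\preceq b\preceq a$. We write $a\prec b$ if $b\neq0$ and $a/b\in\mm$, and $a\sim b$ if $a-b\prec b$.

A germ $F\in\cC_{k,l}$ has a well defined value at every $a\in(\mm^{\ge0})^k\times\mm^l$, and $F(a)-F(0)\prec1$.
\end{notation}

\begin{defn}
A \emph{closed field} is a field $K$ of cardinality $\cc$, with $\R\subseteq K\subseteq R$, which is stable under $a\mapsto a^r$ (for $a>0$ and $r\in\F$) and under the evaluation of germs at infinitesimal arguments. An \emph{embedding} of $K$ is an $\R$-algebra morphism $\sigma:K\to R$ which preserves the order and commutes with these operations. Given $y\in R\setminus K$, we say that $y'\in R$ \emph{realises the $\sigma$-cut of $y$} if $y'-\sigma(c)$ and $y-c$ have the same sign for all $c\in K$.
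\end{defn}

There are only $\cc$ germs, because $\cT$ is injective and supports are countable. So a set $A\subseteq R$ of cardinality $\le\cc$ generates a closed field $\gen A$. We write $K\gen y$ for $\gen{K\cup\{y\}}$. An embedding is determined by its values on generators, it preserves $\prec$, and its image is a closed field. By Lemma \ref{lem:calculus}a), an argument of a germ which is zero can be deleted, and a nonzero standard argument $a$ can be replaced by the generalised argument $|a|$.

\begin{rem}\label{rem:A}
Suppose that (A) holds and let $f\in\cC$, extended by zero. Then closed fields are stable under $f$ at \emph{all} arguments, and embeddings commute with $f$. Indeed, embeddings preserve membership and non-membership of the domain of $f$. If $a$ is in the domain, let $p$ be its standard part. Then $f(a)$ is the value at $a-p$ of the germ given by (A) for an extension of $f$ to a larger box.
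\end{rem}

We regard the multiplicative group $R^{>0}$ as an $\F$-vector space. A \emph{monomial group} is a subspace $\Gamma$ of cardinality $\le\cc$ in which $\mu\asymp1$ implies $\mu=1$. A \emph{basic tuple} of $\Gamma$ is a linearly independent tuple of infinitesimal elements of $\Gamma$. The following is a form of Perron's algorithm.

\begin{lem}\label{lem:perron}
Let $\mu_1,\ldots,\mu_p\preceq1$ belong to a monomial group. There is a basic tuple $w$ such that every $\mu_i$ is a monomial in $w$ with exponents in $\KK$.
\end{lem}

\begin{proof}
Start from a basis $w$ of the span of the $\mu_i$ consisting of infinitesimals. We allow two moves: replacing $w_i$ by a positive power, and replacing $w_i$ by $w_i/w_j$ when this quotient is infinitesimal. An element with nonnegative exponents still has nonnegative exponents after either move.

Suppose that $\mu=w^\alpha\preceq1$ and $\alpha_j<0$. Then $\alpha_i>0$ for some $i$, and by the first move we may assume $\alpha_i=1$ and $\alpha_j=-1$. One of $w_i/w_j$ and $w_j/w_i$ is infinitesimal, and the corresponding second move decreases the number of nonzero exponents of $\mu$. So we can make the exponents of $\mu_1,\ldots,\mu_p$ nonnegative in turn. If $\KK=\N$, we finish by clearing denominators with the first move.
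\end{proof}

\begin{defn}
Let $K$ be a closed field. An element $u>0$ is \emph{new} over $K$ if $u\not\asymp c$ for all $c\in K$. An element $y\in R\setminus K$ is \emph{immediate} over $K$ if for every $\theta\in K$ there is $c\in K$ with $y-\theta\sim c$. In this case, a \emph{disc coordinate} of $y$ over $K$ is an infinitesimal of the form $z=(y-\theta)/c$, with $\theta\in K$ and $c\in K^\times$.
\end{defn}

If $y\notin K$ is not immediate, then $|y-\theta|$ is new for some $\theta\in K$. If $y$ is immediate, then disc coordinates exist and are themselves immediate. Given two of them, $z_i=(y-\theta_i)/c_i$, we say that $z_2$ is \emph{finer} than $z_1$ if $c_2\preceq c_1$. Then
\begin{equation}\label{eq:affine}
z_1=p+qz_2,\qquad\text{with }p,q\in K,\quad p\prec1,\quad 0\ne q\preceq1.
\end{equation}

Here is the key result. Its proof occupies Section \ref{sec:onevar}.

\begin{thm}\label{thm:onevar}
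Let $K$ be a closed field, let $y\in R\setminus K$, and let $S\subseteq K\gen y\setminus\{0\}$ be finite.
\begin{enumerate}
\item[a)] If $y$ is immediate over $K$, then there is a disc coordinate $z$ such that every element of $S$ has the form $aU(b,z)$. Here $a\in K$, $b$ is a tuple of positive infinitesimals of $K$, and $U$ is a unit whose last variable is standard. Any finer disc coordinate has the same property.
\item[b)] If $\theta\in K$ and $u=|y-\theta|$ is new over $K$, then every element of $S$ has the form
\[
a\,u^r\,U(c_1u^{r_1},\ldots,c_ku^{r_k}),
\]
where $a\in K$, $c_i\in K^{>0}$, $r,r_i\in\F$, $c_iu^{r_i}\prec1$, and $U$ is a unit.
\item[c)] If $\sigma$ is an embedding of $K$ and $y'$ realises the $\sigma$-cut of $y$, then $\sigma$ extends to an embedding of $K\gen y$ which maps $y$ to $y'$.
\end{enumerate}
\end{thm}

We first deduce part 1 of the Main Theorem from it. Say that a set $D\subseteq\R^n$ \emph{surrounds} a point $a\in R^n$ if $\sigma(a)\in D$ for every embedding $\sigma$ of $\gen a$.

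\begin{lem}\label{lem:point}
Let $a\in R^n$ and $e_1,\ldots,e_p\in\gen a$. There are a set $D$ surrounding $a$ and simultaneously normal functions $g_1,\ldots,g_p$ on $D$ such that $g_j(\sigma(a))=\sigma(e_j)$ for all $j$ and all embeddings $\sigma$ of $\gen a$.
\end{lem}

\begin{proof}
By induction on $n$ we construct elements $\theta_i\in\gen{a_1,\ldots,a_{i-1}}$ and $\xi_i=|a_i-\theta_i|$, and a partition $I\sqcup J$ of $\{i:\xi_i\ne0\}$, with the following properties.
\begin{itemize}
\item The $\xi_i$ with $i\in I$ form a basis of a monomial group $\Gamma$.
\item For $i\in J$ we are given $\mu_i\in\Gamma$ such that $\zeta_i:=\xi_i/\mu_i\prec1$.
\item Each nonzero $e_j$ equals $\mu\,U(w,\zeta)$, where $\mu\in\Gamma$, $w$ is a basic tuple of $\Gamma$, and $U$ is a unit. Each nonzero $\theta_i$ has an expression of the same kind in $\xi_1,\ldots,\xi_{i-1}$.
\end{itemize}
By Lemma \ref{lem:perron}, it is enough to find such expressions with $w$ an arbitrary tuple of infinitesimals of $\Gamma$. The case $n=0$ is trivial. Let $n>0$ and $K=\gen{a_1,\ldots,a_{n-1}}$.

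If $a_n\in K$, put $\theta_n=a_n$ and apply the inductive hypothesis to $\theta_n,e_1,\ldots,e_p$.

If $u=|a_n-\theta_n|$ is new over $K$ for some $\theta_n\in K$, write the nonzero $e_j$ as in Theorem \ref{thm:onevar}b). Apply the inductive hypothesis to $\theta_n$ and to all the elements of $K$ in these expressions, and add $n$ to $I$. The enlarged group $\Gamma$ is a monomial group because $u$ is new. Each $c_iu^{r_i}$ is now an infinitesimal element of $\Gamma$ times the value of a positive unit, and Lemma \ref{lem:calculus}a) gives the required form.

If $a_n$ is immediate over $K$, use Theorem \ref{thm:onevar}a), with $z=(a_n-\theta_n)/c$. Apply the inductive hypothesis to $\theta_n$, to $c$ and to all the elements of $K$ in the expressions of the $e_j$, and add $n$ to $J$. We have $c=\mu_nV$, where $\mu_n\in\Gamma$ and $V$ is the value of a unit. Then $z=\pm\zeta_n/V$, and again we conclude by Lemma \ref{lem:calculus}.

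This completes the construction. The components of $(w,\zeta)$ are monomials in $\xi$ with linearly independent exponents. For each of the finitely many units $U$ involved, choose a representative with $\frac12\le U/U(0)\le2$. Let $D$ be the set of $x\in\R^n$ at which the formulas for $\theta_1,\xi_1,\ldots,\theta_n,\xi_n,e_1,\ldots,e_p$ can be evaluated successively, with all arguments in the domains of the representatives, and with $x_i-\theta_i(x)$ of the same sign as $a_i-\theta_i$. These formulas define Puiseux coordinates and normal functions $g_j$ on $D$. Embeddings preserve signs and infinitesimals and commute with the formulas, which gives the remaining assertions.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\Omega=\mm$ or $\Omega=R$. For every $a\in\Omega^n$ let $D_a\subseteq\R^n$ surround $a$. Then there are a Puiseux decomposition of $\R^n$ and a union of cells $W$ such that every cell in $W$ is contained in some $D_a$. Here $W$ is a neighbourhood of the origin if $\Omega=\mm$, and $W=\R^n$ if $\Omega=R$.
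\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix $a\in\Omega^{n-1}$ and put $K=\gen a$. By a \emph{$K$-interval} we mean a point of $K$ or an open interval of $R$ with endpoints in $K\cup\{\pm\infty\}$. For an embedding $\sigma$ of $K$, let $I^\sigma$ be obtained by applying $\sigma$ to the endpoints of $I$. We claim that each $y\in\Omega$ lies in a $K$-interval $I_y$ such that
\begin{equation}\label{eq:uniform}
\{\sigma(a)\}\times I_y^\sigma\subseteq D_{(a,y)}\qquad\text{for every embedding $\sigma$ of $K$.}
\end{equation}
If $y\in K$, take $I_y=\{y\}$. Let $y\notin K$. Consider the conditions that $\sigma$ is an embedding of $K$, that $y'$ realises the $\sigma$-cut of $y$, and that $(\sigma(a),y')\notin D_{(a,y)}$. They form a set of first order formulas in the $\cc$ unknowns $y'$ and $\sigma(c)$, $c\in K$. If no open $K$-interval containing $y$ satisfies \eqref{eq:uniform}, then this set is finitely satisfiable, hence satisfiable in $R$ by saturation. By Theorem \ref{thm:onevar}c), this contradicts the assumption that $D_{(a,y)}$ surrounds $(a,y)$. The claim follows.

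By saturation again, finitely many of the $I_y$ cover a set $J_a$, where $J_a=R$ if $\Omega=R$, and $J_a=[-\varepsilon_a,\varepsilon_a]$ for some real $\varepsilon_a>0$ if $\Omega=\mm$. Let $e_1<\ldots<e_p$ be the finite endpoints of these intervals and of $J_a$. They cut $R$ into pieces, which are points and open intervals. Each piece $P\subseteq J_a$ lies in one of the chosen intervals, say $I_{y(P)}$.

Take $D$ and $g_1,\ldots,g_p$ as in Lemma \ref{lem:point}. Let $D'_a$ be the set of $x\in D$ such that:
\begin{itemize}
\item $g_1(x)<\ldots<g_p(x)$, and $g_j(x)=e_j$ whenever $e_j\in\R$;
\item for every piece $P\subseteq J_a$, the corresponding piece $P_x$ of $\R$ cut out by the $g_j(x)$ satisfies $\{x\}\times P_x\subseteq D_{(a,y(P))}$.
\end{itemize}
By \eqref{eq:uniform} and transfer, $D'_a$ surrounds $a$. Apply the inductive hypothesis to the sets $D'_a$, obtaining a decomposition of $\R^{n-1}$ and a set $W'$. For each cell $B\subseteq W'$ choose $a$ with $B\subseteq D'_a$, and take the corresponding functions $g_j|_B$ as walls. Take no walls above the other cells. The union $W$ of the finitely many sets $B\times(J_a\cap\R)$ is as required.
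\end{proof}

\begin{proof}[Proof of part 1 of the Main Theorem]
Let $n=m+1$ and $a\in\mm^n$. For each $j$ we have
\begin{equation}\label{eq:equiv}
f_j(a)\in\gen a\quad\text{and}\quad f_j(\sigma(a))=\sigma(f_j(a))\ \text{ for every embedding $\sigma$ of $\gen a$.}
\end{equation}
Apply Lemma \ref{lem:point} to $e_j=f_j(a)$. By \eqref{eq:equiv}, the set $D_a=\{x\in D:f_j(x)=g_j(x)\text{ for all }j\}$ surrounds $a$, and it still does so after intersection with a prescribed neighbourhood of the origin. The $f_j$ are simultaneously normal on every subset of $D_a$. Now apply Lemma \ref{lem:compact} with $\Omega=\mm$.

Each $f_j$ has constant sign on each cell in $W$, so its zero set in $W$ is a union of cells. If we take $W$ small and include the coordinate functions among the $f_j$, then the original domains of the $f_j$ also meet $W$ in unions of cells.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
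Call \emph{term} a composition of polynomials, functions of $\cC$ and the functions $|t|^r$, $r\in\F$ (given the value $0$ at $0$). By Remark \ref{rem:A}, terms satisfy \eqref{eq:equiv} at every $a\in R^n$. The preceding proof, with $\Omega=R$, shows that finitely many terms are simultaneously normal on the cells of a Puiseux decomposition of $\R^n$.

Walls are restrictions of terms, so cells are described by sign conditions on terms. The projection of a cell is a cell. Hence the Boolean combinations of sign conditions on terms are stable under projection, and they describe all definable sets. In particular the graph of a definable function is a union of cells, and these must be graphs of walls. So each $f_j$ is given by finitely many terms, on sets described by sign conditions on finitely many other terms. Apply the first paragraph to all these terms.
\end{proof}

\section{Proof of Theorem \ref{thm:onevar}}\label{sec:onevar}

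The proof has three stages. We treat first the fields generated by monomial groups, then immediate elements, and finally new elements.

\begin{lem}\label{lem:toric}
Let $\Gamma$ be a monomial group.
\begin{enumerate}
\item[a)] Let $F\in\cC_{k,l}$ be nonzero and let $w$ be a basic $k$-tuple. There are $\mu\in\Gamma$, a basic tuple $w'$ and a germ $H$ with $H(0,y)\not\equiv0$ such that $F(w,Y)=\mu H(w',Y)$ for all $Y\in\mm^l$. In particular, if $l=0$ then $F(w)\ne0$.
\item[b)] Every nonzero element of $\gen\Gamma$ has the form $\mu\,U(w)$, with $\mu\in\Gamma$, $w$ basic and $U$ a unit.
\item[c)] Every $\F$-linear map $\tau:\Gamma\to R^{>0}$ which sends infinitesimals to infinitesimals extends to an embedding of $\gen\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Write $\cT F=\sum_\gamma F_\gamma(Y)X^\gamma$. Let $\gamma_1,\ldots,\gamma_p$ be the minimal exponents with $F_\gamma\ne0$, numbered so that $w^{\gamma_1}$ is the largest of the $w^{\gamma_i}$. Apply Lemma \ref{lem:perron} to the components of $w$ and to the $w^{\gamma_i-\gamma_1}$. We obtain a basic tuple $w'$ and a matrix $A$ with entries in $\KK$ such that $w^\gamma=w'^{A\gamma}$ for all $\gamma$. The matrix $A$ is injective, since $w$ is basic. Moreover $A\gamma\ge A\gamma_1$ whenever $F_\gamma\neq0$. The corresponding monomial substitution turns $F$ into a germ with series $\sum F_\gamma(Y)X^{A\gamma}$. Let $H$ be its quotient by $x^{A\gamma_1}$. Then $\cT H(0,Y)=F_{\gamma_1}(Y)\ne0$.

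b) Consider the ring of finite sums $\sum_i\mu_iF_i(w^{(i)})$, where $\mu_i\in\Gamma$, the $F_i$ are germs and the $w^{(i)}$ are tuples of infinitesimals of $\Gamma$. Factoring out the largest $\mu_i$ and using Lemma \ref{lem:perron}, we rewrite such a sum as $\mu F(w)$ with $w$ basic. By a), it is zero or of the stated form. By Lemma \ref{lem:calculus}, inverses and powers of elements of this form, and values of germs at such elements, lie in the ring. So the ring is $\gen\Gamma$.

c) Send the sum above to $\sum_i\tau(\mu_i)F_i(\tau(w^{(i)}))$, which equals $\tau(\mu)F(\tau(w))$. If the original sum is zero, then $F=0$ by a). So we have a well defined ring morphism. It preserves the order, since positive elements are squares. It commutes with powers and germs, because on elements $\mu\,U(w)$ these operations are computed by identities between germs.
\end{proof}

Let $K$ be a closed field. Choose a complement $\Gamma$ of the subspace $\{c\in K^{>0}:c\asymp1\}$ in $K^{>0}$. It is a monomial group, and every nonzero $c\in K$ satisfies $c\sim\lambda\mu$ for some $\lambda\in\R$ and $\mu\in\Gamma$. Every finite subset of $K$ is contained in the last field of a \emph{tower}
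\begin{equation}\label{eq:tower}
E_0=\gen\Gamma,\qquad E_j=E_{j-1}\gen{y_j},\qquad y_j\in K\setminus E_{j-1}\qquad(j=1,\ldots,n).
\end{equation}
By the choice of $\Gamma$, each $y_j$ is immediate over $E_{j-1}$.

\medskip

For the second stage we need functions with parameters in $K$.

\begin{defn}
A \emph{$K$-function} is a function $f:\mm^l\to R$ which has a presentation $f(Y)=aF(b,Y)$, where $a\in K$, $b$ is a $k$-tuple of positive infinitesimals of $K$, and $F\in\cC_{k,l}$. The presentation is \emph{reduced} if $a\ne0$ and $F(0,y)\not\equiv0$. We say that $K$ is \emph{regular} if every nonzero $K$-function, in any number of variables, has a reduced presentation.
\end{defn}

An element $c\preceq1$ of $K$ is the sum of a real number and an infinitesimal of $K$. Using this and Lemma \ref{lem:calculus}, one sees that the $K$-functions form a ring, stable under derivatives and under the substitutions $Y_i\mapsto p+qY_i$ with $p,q$ as in \eqref{eq:affine}.

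The Taylor coefficients $f_\nu=\partial^\nu f(0)/\nu!$ lie in $K$. For a reduced presentation we have $f_\nu\preceq a$, and the standard parts of the $f_\nu/a$ are the coefficients of the nonzero series
\[
\bar f(Y):=\cT F(0,Y).
\]
Thus the support of $\bar f$ is the set of indices $\nu$ for which $f_\nu$ is maximal with respect to $\preceq$. If $K$ is regular, then a $K$-function is determined by its Taylor coefficients.

\begin{lem}\label{lem:tschirn}
Let $K$ be regular, let $z\in\mm$ be immediate over $K$, and let $f(Z,Y)$ be a nonzero $K$-function, where $Z$ is a single variable. Then we can write $z=p+qz'$, with $z'\in\mm$ and $p,q$ as in \eqref{eq:affine}, in such a way that $g(Z,Y)=f(p+qZ,Y)$ is nonzero and $\bar g(0,Y)\ne0$.
\end{lem}

\begin{proof}
We use induction on the largest integer $d$ such that $Z^d$ divides $\bar f$. If $d=0$ there is nothing to do. Let $d\geq1$. We may assume that $f=F(b,Z,Y)$ is a reduced presentation. Choose $\nu$ such that $Z^dY^\nu$ occurs in $\bar f$, and put
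\[
\Phi(x,Z)=\partial_Z^{d-1}\partial_Y^\nu F(x,Z,0).
\]
Then $\Phi(0)=0$ and $\partial_Z\Phi(0)\ne0$. By Condition 4 there is $\theta\in K\cap\mm$ with $\Phi(b,\theta)=0$. As $z$ is immediate, we can write $z-\theta=c(1+z')$ with $0\neq c\in K\cap\mm$ and $z'\in\mm$. The element $z'$ is again immediate.

Let $g(Z,Y)=f(\theta+c+cZ,Y)$. Its Taylor coefficients satisfy $g_{j,\rho}\preceq c^j$. By the mean value theorem $\Phi(b,\theta+c)\asymp c$, so
\[
g_{d-1,\nu}\asymp c^{d-1}\Phi(b,\theta+c)\asymp c^d.
\]
Hence $g\ne0$, and $g_{j,\rho}\preceq g_{d-1,\nu}$ whenever $j\ge d$. So one of the maximal coefficients of $g$ has $j<d$. This means that $Z^d$ does not divide $\bar g$, and the inductive hypothesis applies to $g$ and $z'$.
\end{proof}

\begin{lem}\label{lem:immediate}
Let $K$ be regular and let $y$ be immediate over $K$. Then:
\begin{enumerate}
\item[a)] a nonzero $K$-function of one variable does not vanish at any disc coordinate of $y$;
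\item[b)] the conclusion of Theorem \ref{thm:onevar}a) holds;
\item[c)] $K\gen y$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\ne0$ be a $K$-function of one variable and let $z$ be a disc coordinate. Lemma \ref{lem:tschirn}, with no variables $Y$, gives $f(z)=aU(b,z')$, where $a\ne0$, $U$ is a unit and $z'$ is a finer disc coordinate. This proves a).

By \eqref{eq:affine}, the values of $K$-functions of one variable at disc coordinates of $y$ form a ring, which contains $K$ and $y$. We have just seen that its nonzero elements have the form $aU(b,z')$. By \eqref{eq:affine} again, this form persists when $z'$ is replaced by a finer coordinate, so finitely many elements can be written with the same $z'$. Lemma \ref{lem:calculus} now shows that the ring is a closed field. This proves b).

By b) and Lemma \ref{lem:calculus}a), a nonzero $K\gen y$-function can be written as $e\,f(z,Y)$, with $e\in K\gen y$, $z$ a disc coordinate and $f(Z,Y)$ a nonzero $K$-function. By Lemma \ref{lem:tschirn} it equals $e\,aG(b,z',Y)$, where $G(0,0,Y)\not\equiv0$. Taking $|z'|$ as an additional parameter, we obtain a reduced presentation.
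\end{proof}

\begin{prop}\label{prop:regular}
Every closed field is regular, and Theorem \ref{thm:onevar} holds when $y$ is immediate.
\end{prop}

\begin{proof}
The parameters of a $K$-function lie in a tower \eqref{eq:tower}. By Lemmas \ref{lem:toric}b) and \ref{lem:perron}, an $E_0$-function can be written as $aF(w,Y)$ with $w$ basic. So $E_0$ is regular, by Lemma \ref{lem:toric}a). By Lemma \ref{lem:immediate}c) all the $E_j$ are regular, and hence so is $K$. Thus Lemma \ref{lem:immediate} applies to every closed field.

It remains to prove Theorem \ref{thm:onevar}c) for $y$ immediate. For a $K$-function $f=aF(b,Z)$, put $f^\sigma=\sigma(a)F(\sigma(b),Z)$. Its Taylor coefficients are the $\sigma(f_\nu)$. As $\sigma(K)$ is regular, $f^\sigma$ does not depend on the presentation. The map $f\mapsto f^\sigma$ is a ring morphism, and it takes $f(p+qZ)$ to $f^\sigma(\sigma(p)+\sigma(q)Z)$.

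For a disc coordinate $z=(y-\theta)/c$, put $z^\sigma=(y'-\sigma(\theta))/\sigma(c)$. This is infinitesimal, since $y'$ realises the $\sigma$-cut of $y$. Send $f(z)$ to $f^\sigma(z^\sigma)$. If $f_1(z_1)=f_2(z_2)$ with $z_1=p+qz_2$ as in \eqref{eq:affine}, then $f_1(p+qZ)=f_2(Z)$ by Lemma \ref{lem:immediate}a), and so $f_1^\sigma(z_1^\sigma)=f_2^\sigma(z_2^\sigma)$. We have therefore defined a ring morphism on $K\gen y$ which extends $\sigma$ and maps $y$ to $y'$. As in Lemma \ref{lem:toric}c), it is an embedding, because powers and germs are computed on elements $aU(b,z)$ by identities between germs.
\end{proof}

We come to the third stage. Let $u$ be new over $K$, let $\Gamma$ be as in \eqref{eq:tower}, and let $\Gamma'$ be the span of $\Gamma$ and $u$. Then $\Gamma'$ is a monomial group. If $\sigma$ is an embedding of $K$ and $u'$ realises the $\sigma$-cut of $u$, then the linear map
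\begin{equation}\label{eq:tau}
\Gamma'\to R^{>0},\qquad \mu u^r\mapsto\sigma(\mu)u'^r\qquad(\mu\in\Gamma,\ r\in\F)
\end{equation}
sends infinitesimals to infinitesimals. For $K=\R$, parts b) and c) of Theorem \ref{thm:onevar} thus follow from Lemma \ref{lem:toric}. From now on we assume $K\neq\R$, so that $\Gamma\ne\{1\}$.

Fix a tower \eqref{eq:tower} and put $L_j=E_j\gen u$. A \emph{chart of level $j$} is a pair $(w,z)$, where $w$ is a basic tuple of $\Gamma'$ and $z=(z_1,\ldots,z_j)$, with $z_i$ a disc coordinate of $y_i$ \emph{over $E_{i-1}$}. Notice that the $z_i$ belong to $K$. An element $f\ne0$ is \emph{prepared} in this chart if $f=w^\alpha U(w,z)$ for a unit $U$ whose last $j$ variables are standard, and if moreover $\alpha$ has entries in $\KK$ in case $f\preceq1$. This last requirement can always be arranged by changing $w$ according to Lemma \ref{lem:perron}. Consider the following statements.

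\begin{itemize}
\item[(P$_j$)] Finitely many nonzero elements of $L_j$ can be prepared in a common chart of level $j$.
\item[(I$_j$)] If $(w,z)$ is a chart of level $j$ and $F\in\cC_{k,j}$ satisfies $F(w,z)=0$, then $F=0$.
\item[(E$_j$)] If $\sigma$ is an embedding of $K$ and $u'$ realises the $\sigma$-cut of $u$, then $\sigma|_{E_j}$ extends to an embedding of $L_j$ which maps $u$ to $u'$.
\end{itemize}

The next lemma is what allows us to adjoin $u$ before the $y_j$.

\begin{lem}\label{lem:key}
Assume {\rm(P$_j$)}, {\rm(I$_j$)} and {\rm(E$_j$)}. Then no element of $L_j$ is immediate over $E_j$.
\end{lem}

\begin{proof}
Write $E=E_j$ and suppose that $f\in L_j$ is immediate over $E$. Replacing $f$ by a disc coordinate, we may assume $f\prec1$. In a chart which prepares $f$ we then have $f=F(w,z)$ for a germ $F$. Write $w_i=\mu_iu^{r_i}$ with $\mu_i\in\Gamma$, and put
\[
w(t)=(\mu_it^{r_i})_i,\qquad\phi(t)=F(w(t),z),\qquad\delta=\sum_ir_i\,x_i\frac{\partial}{\partial x_i}.
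\]
Then $t\phi'(t)=(\delta F)(w(t),z)$.

Every positive $t\asymp u$ realises the same cut over $K$ as $u$. By (E$_j$) there is a unique embedding of $L_j$ which fixes $E$ and maps $u$ to $t$, and it maps $f$ to $\phi(t)$. Hence the element $u\phi'(u)=(\delta F)(w,z)$ of $L_j$ does not depend on the chart. By (P$_j$) we may choose the chart so that this element, if nonzero, is prepared as well. By (I$_j$) we obtain an identity of germs:
\begin{equation}\label{eq:deltaF}
\delta F=0\qquad\text{or}\qquad\delta F=x^\beta U,\quad U(0)\ne0.
\end{equation}

We claim that, for any germ $H$,
\begin{equation}\label{eq:const}
\delta H=0\quad\Longrightarrow\quad H(w,z)\in E.
\end{equation}
Indeed, the set of $t>0$ for which $w(t)$ is infinitesimal is convex, and $H(w(t),z)$ is constant on it. This set contains $u$ and is defined by finitely many conditions of the form $\mu\prec t$ or $t\prec\mu$, with $\mu\in\Gamma$. Since $\Gamma$ is a nontrivial $\F$-vector space, the order $\prec$ on $\Gamma$ is dense and has no endpoints. So the set contains some $t\in\Gamma$, and for this $t$ we have $H(w(t),z)\in E$. This proves \eqref{eq:const}.

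As $f\notin E$, the second case of \eqref{eq:deltaF} holds. Writing $\cT F=\sum F_\gamma(Z)X^\gamma$, we get
\begin{equation}\label{eq:series}
\sum_\gamma(r\cdot\gamma)\,F_\gamma(Z)X^\gamma=X^\beta\,\cT U.
\end{equation}
Comparing the coefficients of $X^\beta$, we find that $s:=r\cdot\beta\ne0$ and $F_\beta(0)\ne0$. Thus $w^\beta=\mu u^s$, with $\mu\in\Gamma$, is new over $K$. We will find $\theta\in E$ such that
\begin{equation}\label{eq:goal}
f-\theta\asymp w^\beta,
\end{equation}
which contradicts the assumption that $f$ is immediate.

\smallskip
\emph{Suppose that {\rm(T)} holds.} Subtracting truncations in each generalised variable in turn, we obtain a germ $F^+$ with series $\sum_{\gamma\ge\beta}F_\gamma X^\gamma$. It equals $x^\beta$ times a unit. By \eqref{eq:series} and the injectivity of $\cT$, the germ $H=F-F^+$ satisfies $\delta H=0$. So $\theta=H(w,z)$ lies in $E$ and satisfies \eqref{eq:goal}.

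\smallskip
\emph{Suppose that {\rm(A)} holds.} Replacing $u$ and $t$ by their inverses if necessary, we may assume $s>0$. Choose a representative of $F$ and a real $\rho>0$ such that $F$ is defined on the closed box of radius $\rho$, and $\delta F/(U(0)x^\beta)\in[\frac12,2]$ at the points of this box with all $x_i>0$. The set of $t>0$ such that $w_i(t)\le\rho$ for all $i$ is an interval containing $u$. Let $t_0$ be its left endpoint. Either $t_0=(\rho/\mu_i)^{1/r_i}$ for some $i$, or all $r_i\ge0$ and $t_0=0$; in the latter case we define $w(0)$ by continuity. In both cases $t_0$ and the components of $w(t_0)$ belong to $E$. By Remark \ref{rem:A}, $\theta:=F(w(t_0),z)\in E$. Since $u$ is new, $t_0\prec u$. Cauchy's mean value theorem, transferred to $R$, gives $t\in(t_0,u)$ with
\[
\frac{f-\theta}{\mu u^s-\mu t_0^s}=\frac{t\phi'(t)}{s\mu t^s}=\frac{(\delta F)(w(t),z)}{s\,w(t)^\beta}\asymp1.
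\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{prop}\label{prop:tower}
The statements {\rm(P$_j$)}, {\rm(I$_j$)} and {\rm(E$_j$)} hold for all $j$.
\end{prop}

\begin{proof}
Since $L_0=\gen{\Gamma'}$, the case $j=0$ follows from Lemmas \ref{lem:perron} and \ref{lem:toric} and from \eqref{eq:tau}. Let $j>0$, assume the statements for $j-1$, and write $E=E_{j-1}$, $L=L_{j-1}$ and $y=y_j$. We first show that
\begin{equation}\label{eq:cofinal}
\text{for every $f\in L$ there are $\theta,c\in E$ such that}\quad y-\theta\prec c\preceq y-f.
\end{equation}
By Lemma \ref{lem:key} there is $\theta_0\in E$ such that $|f-\theta_0|$ is zero or new over $E$. Since $y$ is immediate over $E$, we have $y-\theta_0\sim c$ for some $c\in E^\times$. Then $y-\theta_0\not\asymp f-\theta_0$, so $c\preceq y-f$. Take $\theta=\theta_0+c$.

Statement \eqref{eq:cofinal} has three consequences.
\begin{enumerate}
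\item[(i)] The element $y$ is immediate over $L$, because $0\neq y-f\sim\theta-f$.
\item[(ii)] Given a disc coordinate $(y-f)/g$ of $y$ over $L$, the disc coordinate $(y-\theta)/c$ over $E$ is finer.
\item[(iii)] For every $f\in L$, some element of $E$ lies strictly between $y$ and $f$. Indeed, one of $\theta\pm\varepsilon c$ does, for a small real $\varepsilon>0$.
\end{enumerate}

By (i), (ii) and Proposition \ref{prop:regular}, finitely many nonzero elements of $L_j=L\gen y$ can be written as $aU(b,z_j)$, with $a$ and $b$ in $L$, and with $z_j$ a disc coordinate of $y$ over $E$. Preparing all the elements $a$ and $b_i$ by (P$_{j-1}$) and substituting, we obtain (P$_j$).

Suppose that $F(w,z)=0$, and let $z'=(z_1,\ldots,z_{j-1})$. By (i) and Lemma \ref{lem:immediate}a), the $L$-function $Z\mapsto F(w,z',Z)$ is zero. So $\partial_Z^iF(w,z',0)=0$ for all $i$. By (I$_{j-1}$), all the germs $\partial_Z^iF|_{Z=0}$ vanish. Hence $\cT F=0$, which proves (I$_j$).

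Finally, let $\tau$ be the embedding of $L$ given by (E$_{j-1}$). By (iii), $\sigma(y)$ realises the $\tau$-cut of $y$ over $L$. By (i) and Proposition \ref{prop:regular}, $\tau$ extends to $L_j$ with $y\mapsto\sigma(y)$. This extension agrees with $\sigma$ on $E$ and on $y$, hence on $E_j$. This proves (E$_j$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onevar}]
By Proposition \ref{prop:regular}, we may assume that $u=|y-\theta|$ is new over $K$ for some $\theta\in K$. The field $K\gen y=K\gen u$ is the directed union of the fields $L_n$ attached to all the towers \eqref{eq:tower}. In a chart, each $w_i$ has the form $\mu_iu^{r_i}$ with $\mu_i\in K^{>0}$, and each $|z_i|$ is a positive infinitesimal of $K$. So (P$_n$) gives b).

If $y'$ realises the $\sigma$-cut of $y$, then $y'-\sigma(\theta)$ has the sign of $y-\theta$, and $u'=|y'-\sigma(\theta)|$ realises the $\sigma$-cut of $u$. The embeddings given by (E$_n$) are unique, so they glue to an embedding of $K\gen u$. This proves c).
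\end{proof}

\begin{rem}
In the proof of part 1 of the Main Theorem, conditions (T) and (A) enter only through \eqref{eq:goal}. We do not know whether part 1 holds when neither is assumed. The question does not arise if $\KK=\N$, because (T) then follows from Conditions 1 and 2. The proof does not use o-minimality. Unlike that of \cite{Ser}, it obtains the decomposition by saturation and is not presented as an algorithm.
\end{rem}

\section{Proof of the lower bound}

We now prove part 2 of the Main Theorem. As in \cite{RSW,Ser}, a quasianalytic Denjoy-Carleman class is given by a sequence $M_k=k!\,\ell_k$, with $(\ell_k)$ log-convex and $\sum M_k/M_{k+1}=\infty$. A smooth function $g$ is \emph{of class $M$} if, locally, there is $N\in\N$ such that
\[
|\partial^\nu g|/\nu!\le N^{|\nu|+1}\ell_{|\nu|+N}\qquad\text{for all }\nu.
\]
The shift by $N$ ensures stability under derivatives. These functions include the analytic ones, are stable under composition, and are determined on a connected open set by their Taylor series at one point \cite{RSW}. The class $\cC$ consists of the restrictions to boxes of functions of class $M$ defined near the closed box. Here $\F=\Q$, so the elementary maps are the semialgebraic ones.

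Without changing the class, we may assume $\ell_0=\ell_1=1$. Then $\ell_k$ and $\ell_k^{1/k}$ are nondecreasing. Since $\cC$ contains a non-analytic function,
\begin{equation}\label{eq:nonan}
\ell_k^{1/k}\to\infty.
\end{equation}

Let $\cB$ be the closure of the real trigonometric polynomials, with arbitrary real frequencies, in the Banach space of smooth functions on $\R$ for which the norm $\|h\|=\sup_{n,y}|h^{(n)}(y)|/M_n$ is finite. For $y_0\in\R$ and $k\geq1$, put $\omega=M_{k+1}/M_k$ and
\[
e_k(y)=M_k\,\omega^{-k}\sin^k\bigl(\omega(y-y_0)/k\bigr).
\]
Expanding the power of the sine in exponentials, we get $|e_k^{(n)}|\le M_k\omega^{n-k}$. This is at most $M_n$, by log-convexity. Hence
\begin{equation}\label{eq:bump}
\|e_k\|\le1,\qquad e_k(y_0+s)=\varepsilon_ks^k+O(s^{k+1}),\qquad\varepsilon_k=M_k/k^k\ge3^{-k}\ell_k.
\end{equation}

For $h\in\cB$, let $f_h(x,y)$ be the left-hand side of \eqref{eq:example}. For $1\le j\le m$ put
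\[
V_j=\{(x,y)\in\R^{m+1}:\ \partial_y^if_h(x,y)=0\ \text{ for }0\le i\le m-j\}.
\]
Then $V_1\subseteq\ldots\subseteq V_m=\{f_h=0\}$. The equations of $V_j$ say that $-(x_jY^{m-j}+\ldots+x_m)$ is the Taylor polynomial of degree $m-j$, at $Y=y$, of $h(Y)+x_1Y^{m-1}+\ldots+x_{j-1}Y^{m-j+1}$. So $V_j$ is the graph of a smooth map of $(x_1,\ldots,x_{j-1},y)$. Call a point of $V_j$ \emph{rational} if these $j$ coordinates are rational. Such points are dense in $V_j$.

\begin{prop}\label{prop:generic}
There is $h\in\cB$ with the following two properties.
\begin{enumerate}
\item[a)] No nonzero polynomial $G(x,y)$ vanishes on $V_1$ near the point $(p_0,0)$ of $V_1$ with $y=0$.
\item[b)] Let $1\le j\le m-1$ and let $(p,y_0)$ be a rational point of $V_j$. Let $G(x,y)$ be a nonzero polynomial in $y$ whose coefficients are germs of class $M$ at $p$. Then $G$ does not vanish identically on $V_{j+1}$ near $(p,y_0)$.
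\end{enumerate}
\end{prop}

\begin{proof}
We refer to a) as the case $j=0$, with $p=p_0$ and $y_0=0$. Fix $j$ and, if $j\geq1$, the $j$ rational coordinates of the point. There are countably many choices. By Baire's theorem, it is enough to show that the set of $h$ for which the corresponding assertion fails is meagre.

\smallskip
\emph{A curve in $V_{j+1}$.} Put $d=m-j$ and $s=y-y_0$. Write $x-p=(X',X)$, where $X'$ has $j$ components and $X$ has $d$ components. Then $V_{j+1}$ is a graph over $(X',s)$. Its slice $X'=0$ is a curve $X=\gamma_h(s)$, with $\gamma_h(0)=0$. We identify $\gamma_h$ with its Taylor series. The coefficients of this series depend continuously on $h$, and the series converges if $h$ is a trigonometric polynomial. Moreover,
\begin{equation}\label{eq:cusp}
\gamma_h(s)=O(s^2)\qquad\text{if }j\ge1.
\end{equation}
To see this, differentiate at $s=0$ the equations $\partial_y^if_h=0$, $i<d$, along the curve. Since $(p,y_0)\in V_j$, the terms $\partial_y^{i+1}f_h$ vanish. What remains says that the polynomial of degree $<d$ with coefficient vector $\gamma_h'(0)$ vanishes to order $d$ at $y_0$. Hence $\gamma'_h(0)=0$.

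If $e\in\cB$ vanishes to order $\ge m$ at $y_0$, then $h$ and $h+e$ give the same point $p$, and
\begin{equation}\label{eq:perturb}
\gamma_{h+e}(s)=\gamma_h(s)+P(s)\,\bigl(e^{(i)}(y_0+s)\bigr)_{0\le i<d}.
\end{equation}
Here $P(s)$ is the matrix which takes a $(d-1)$-jet at $y_0+s$ to minus the coefficient vector of its Taylor polynomial. It is invertible over $\R[s]$.

\smallskip
\emph{Reduction to closed sets.} Suppose that the assertion fails for $h$, and expand the offending function in its Taylor series $\sum_\beta G_\beta(X,s)X'^\beta$. This series is nonzero, by quasianalyticity. Choose $\beta$ with $G_\beta\ne0$ and $|\beta|$ minimal. Substituting the parametrisation of $V_{j+1}$ and taking the coefficient of $X'^\beta$, we get $G_\beta(\gamma_h(s),s)=0$. Since $G_\beta(\gamma_h(s)+X,s)\ne0$, some derivative of $G_\beta$ with respect to $X$ does not vanish on the curve. Take one of minimal order and remove one differentiation. We obtain a series $G=\sum G_{\nu,i}X^\nu s^i$ which vanishes on the curve, while the row vector
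\[
(A_0(s),\ldots,A_{d-1}(s)):=\nabla_XG(\gamma_h(s),s)\,P(s)
\]
is nonzero. Let $q=\min_i(\operatorname{ord}A_i-i)$, let $a_i$ be the coefficient of $s^{q+i}$ in $A_i$, and put
\[
\chi(k)=\sum_{i<d}a_i\,k(k-1)\cdots(k-i+1).
\]
This is a nonzero polynomial in $k$. Thus, for some integer $N\geq1$:
\begin{enumerate}
\item[(i)] $|G_{\nu,i}|\le N^{|\nu|+1}\ell_{|\nu|+N}$, and $G_{\nu,i}=0$ for $i>N$; if $j=0$, then also $G_{\nu,i}=0$ for $|\nu|>N$;
\item[(ii)] $G(\gamma_h(s),s)=0$;
\item[(iii)] $-d<q\le N$, $\operatorname{ord}A_i\ge q+i$ for all $i$, and $|\chi(k)|\ge1/N$ for all integers $k\ge N$.
\end{enumerate}
Let $\cB_N$ be the set of $h\in\cB$ for which there are $G$ and $q$ satisfying (i)--(iii), where $A_i$ and $\chi$ are defined from $h$, $G$ and $q$ as above. The series satisfying (i) form a compact set for coefficientwise convergence. There are finitely many possible $q$, and for each of them (ii) and (iii) are closed conditions on $(h,G)$. Hence $\cB_N$ is closed. It remains to show that its interior is empty.

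\smallskip
\emph{The estimate.} Otherwise $\cB_N$ contains a closed ball of some radius $\eta>0$ centred at a trigonometric polynomial $h_0$. Let $k$ be large. Then $h=h_0+\eta e_k$ lies in $\cB_N$; let $G$ and $q$ be as in (i)--(iii) for this $h$. By \eqref{eq:perturb}, (ii) and Taylor's formula,
\[
G(\gamma_{h_0}(s),s)=-\eta\sum_{i<d}A_i(s)\,e_k^{(i)}(y_0+s)+O\bigl(s^{2(k-d+1)}\bigr).
\]
For large $k$ we have $2(k-d+1)>k+N$. So the coefficient $c$ of $s^{k+q}$ in this series is $-\eta\varepsilon_k\chi(k)$, and \eqref{eq:bump} gives
\begin{equation}\label{eq:lower}
|c|\ge\eta N^{-1}3^{-k}\ell_k.
\end{equation}

We now bound $c$ from above. Since $\gamma_{h_0}$ converges and vanishes at $0$, there is $\rho\in(0,1)$ such that its components are holomorphic and bounded by $1$ on the complex disc $|s|\le\rho$. The coefficient of $s^{k+q}$ in $\gamma_{h_0}(s)^\nu s^i$ is therefore at most $\rho^{-k-N}$ in absolute value. Only the indices with $|\nu|\le(k+N)/2$ contribute to $c$. This follows from \eqref{eq:cusp} if $j\ge1$, and from (i) if $j=0$. For large $k$ these indices satisfy $|\nu|+N\le2k/3$, so that $\ell_{|\nu|+N}\le\ell_k^{2/3}$. Hence (i) gives
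\[
|c|\le C^k\,\ell_k^{2/3},
\]
with $C$ independent of $k$. Together with \eqref{eq:lower}, this shows that $\ell_k^{1/k}$ is bounded, contradicting \eqref{eq:nonan}.
\end{proof}

The following lemma takes care of the semialgebraic operations.

\begin{lem}\label{lem:semialg}
Let $H:B\to\R^n$ be of class $M$ on an open ball $B\subseteq\R^m$, let $S$ be a semialgebraic map on $\R^n$, and let $T=S\circ H$. Write $\R[H]$ for the ring of polynomials in the components of $H$.
\begin{enumerate}
\item[a)] There is a nonzero $\Delta\in\R[H]$ such that $T$ is of class $M$ on $\{\Delta\ne0\}$.
\item[b)] For each component $t$ of $T$ there is a nonzero $G\in\R[H][y]$ with $G(x,t(x))=0$ on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the Zariski closure of $H(B)$ in $\R^n$. We use the basic facts on the dimension of semialgebraic sets and on their decomposition into Nash manifolds \cite[Sections 2.8 and 2.9]{BCR}.

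There is a closed semialgebraic set $Z'\subseteq Z$, of dimension $<\dim Z$, outside which $Z$ is an analytic manifold and $S|_Z$ is analytic. Near a point of $Z\setminus Z'$, the map $S|_Z$ is the restriction of an analytic map. So $T$ is of class $M$ outside $H^{-1}(Z')$. The Zariski closure of $Z'$ has dimension $<\dim Z$, so some polynomial $Q$ vanishes on $Z'$ but not on all of $Z$. Take $\Delta=Q\circ H$.

The graph of a component of $S|_Z$ has dimension $\dim Z$. So some polynomial $Q(v,y)$ vanishes on this graph but not on all of $Z\times\R$. Take $G(x,y)=Q(H(x),y)$.
\end{proof}

By quasianalyticity, $\Delta$ and $G$ have nonzero germs at every point of $B$.

\begin{proof}[Proof of part 2 of the Main Theorem]
Take $h$ and $p_0$ as in Proposition \ref{prop:generic}. Replacing $h(y)$ by $f_h(p_0,y)$ amounts to translating $x$ by $p_0$, so it is enough to prove the assertions at the point $(p_0,0)$.

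By Proposition \ref{prop:generic}a), $h$ is not a polynomial, since $f_h$ vanishes on $V_1$. By quasianalyticity, no function $f_h(x,\cdot)$ vanishes on an interval. So the solution set $V_m$ contains no band, and part 1 covers it, near $(p_0,0)$, by finitely many graphs of functions of height $\le m$.

Suppose now that $W$ is an open neighbourhood of $(p_0,0)$ and that $V_m\cap W$ is covered by the graphs of functions $t_1,\ldots,t_n$ of height $\le m-1$. By Definition \ref{def:height}, there are maps $T_0,\ldots,T_{m-1}$ such that $T_0$ is semialgebraic, the $t_i$ are components of $T_{m-1}$, and
\[
T_{j+1}=S_j\bigl(T_j,g_{j1}(T_j),\ldots,g_{jl}(T_j)\bigr),
\]
with $S_j$ semialgebraic and $g_{ji}\in\cC$. For $j=0,\ldots,m-1$ we construct a point $(p_j,y_j)\in W$, which for $j\ge1$ is a rational point of $V_j$, such that on a ball $B_j$ centred at $p_j$ the map $T_j$ is a semialgebraic function of a map $H_j$ of class $M$.

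For $j=0$, take $(p_0,0)$ and let $H_0$ be the identity. Suppose that the construction has been carried out for some $j<m-1$, and let $\Delta$ be given by Lemma \ref{lem:semialg}a). If $j=0$, then $\Delta$ is a polynomial. By Proposition \ref{prop:generic}, $\Delta$ does not vanish identically on $V_{j+1}$ near $(p_j,y_j)$. So there is a rational point $(p_{j+1},y_{j+1})\in V_{j+1}\cap W$ with $p_{j+1}\in B_j$ and $\Delta(p_{j+1})\ne0$. Near $p_{j+1}$, the map $T_j$ is of class $M$. Each $g_{ji}(T_j)$ either vanishes near $p_{j+1}$, or is the product of a function of class $M$ and of the characteristic function of a box evaluated at components of $T_j$. Hence, near $p_{j+1}$, the map $T_{j+1}$ is a semialgebraic function of a map of class $M$. This completes the construction.

Finally, apply Lemma \ref{lem:semialg}b) to $t_1,\ldots,t_n$ on $B_{m-1}$, and let $G(x,y)$ be the product of the resulting polynomials in $y$. It is nonzero, because the germs of class $M$ at $p_{m-1}$ form an integral domain. If $m=1$, it is a polynomial in $(x,y)$. It vanishes on the graphs of all the $t_i$ over $B_{m-1}$, hence on $V_m$ near $(p_{m-1},y_{m-1})$. This contradicts Proposition \ref{prop:generic}.
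\end{proof}

\end{document}
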